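# Exact Optical Mode of the Lightly Doped Mott Insulator in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charge excitations across the Mott-Hubbard gap are studied in the doped quantum sine-Gordon model, without restricting it to its free-fermion point. Near the Mott transition the problem reduces to the creation of a soliton-antisoliton pair in a Fermi sea of solitons. The spectral function of this pair is obtained exactly, as an integral of a Fredholm determinant. It gives one parameter-free scaling function for the optical conductivity and the density response throughout the repulsive regime. The step that free fermions show at the absorption edge is replaced by a cubic onset with coefficient $\pi^2/48$. At finite wave number the edge has no dispersion, and its exponent and amplitude are found in closed form.

**Keywords:** Mott transition, massive Thirring model, optical conductivity, edge singularity, Fredholm determinant

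## §1. Introduction

When carriers are doped into a Mott insulator, gapless charge excitations appear while the absorption across the gap survives. In one dimension both are described by the sine-Gordon model, or equivalently the massive Thirring model, whose mass comes from Umklapp scattering [1,2]. Mori, Fukuyama and Imada [3] and Mori and Fukuyama [4] used this description to exhibit a crossover of spectral weight from an acoustic to an optical mode. They set the Thirring interaction $W$ to zero, on the ground that the Luttinger exponent approaches its free-fermion value at the transition.

The optical mode is now known to be sensitive to $W$. At half-filling, exact form factors show that the inverse square root at the threshold becomes a square root for any repulsion [5,6]. Less is known at finite doping. Carmelo, Peres and Sacramento [7] located the onset energy in the Hubbard chain and conjectured a power law above it, and a semiclassical calculation was given in ref. [8]. The most detailed results are those of Tiegel et al. [9] and Veness and Essler [10], who used numerical data and a mobile impurity model. Their formula has a fitted amplitude and cutoff, and it applies in a window that shrinks to zero toward half-filling. To our knowledge, the line shape connecting the doped edge to the spectrum of the insulator has not been obtained.

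In this paper we calculate this line shape for the clean system, to leading order in the doping and as a function of both wave number and frequency. The main results are the determinant formula (3.9), the scaling law (3.12), and the edge laws (4.8) and (4.9).

We use the eigenstates of one particle in a Fermi gas found by McGuire [11], which Castella and Zotos [12] applied to optical edge problems. Gamayun, Pronko and Zvonarev [13] expressed the *one-particle* Green function of that model by Fredholm determinants, and its edge exponents are known [14]. Absorption is governed by the *pair* correlation function instead. Our summation over states is modelled on ref. [13].

The paper is organized as follows. In §2 we derive the effective Hamiltonian near the transition. This step uses the usual power counting and matching of effective field theory. In §3 that Hamiltonian is solved without approximation, and in §4 the edge laws are derived with error estimates. §5 contains the conclusion and discussion. We set $\hbar=1$ and work at zero temperature unless otherwise stated.

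## §2. Hamiltonian and Two-Particle Properties

### 2.1 Phase Hamiltonian and soliton scattering

The charge part of the phase Hamiltonian is [4]

$$H_\rho=\int dx\,[A_\rho(\nabla\theta)^2+B_\rho\cos(2\theta-q_0x)+C_\rho P^2],\tag{2.1}$$

with $A_\rho=v/4\pi K$ and $C_\rho=\pi vK$. The Thirring interaction is $W=v(1/4K-K)$. Here $K$ is the coupling in (2.1), which must be distinguished from the exponent of the doped metal.

For $1/2\le K<1$ the only particles are solitons and antisolitons, with energy $\sqrt{\Delta^2+v^2k^2}$. The misfit $q_0$ produces solitons with density $\delta=k_F/\pi$.

Let $\xi=K/(1-K)$, and let $\vartheta$ be the relative rapidity. In the fermionic convention the soliton-soliton amplitude is $S_0=1+O(\vartheta)$. The soliton-antisoliton amplitudes that are even and odd under charge conjugation are [15]

$$S_+=-S_0\frac{\sinh\frac{\vartheta+i\pi}{2\xi}}{\sinh\frac{\vartheta-i\pi}{2\xi}},\qquad S_-=-S_0\frac{\cosh\frac{\vartheta+i\pi}{2\xi}}{\cosh\frac{\vartheta-i\pi}{2\xi}}.\tag{2.2}$$

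For momenta $\pm k$ with $k\ll\Delta/v$ we have $\vartheta\simeq2vk/\Delta$, so that

$$S_0\simeq S_+\simeq1,\qquad S_-\simeq\frac{k-i\gamma}{k+i\gamma},\qquad \gamma=\frac{\Delta}{v}\,\xi\cot\frac{\pi}{2\xi}.\tag{2.3}$$

Slow solitons are thus free among themselves, which justifies $W=0$ for the acoustic mode. A slow soliton and antisoliton, however, reflect each other totally when $k\ll\gamma$, as is familiar from low-temperature transport [16].

### 2.2 Effective Hamiltonian near the Mott transition

Choose units with $v^2=2\Delta$. The kinetic energy is then $k^2$, the Fermi energy is $E_F=k_F^2$, and the chemical potential is $\mu=\Delta+E_F$. We take $\delta\to0$ with

$$\alpha=q/2k_F,\qquad y=(\omega-2\mu)/E_F\tag{2.4}$$

fixed. The Hamiltonian that reproduces (2.3) is

$$H=\int dx\,[\partial a^\dagger\partial a+\partial b^\dagger\partial b+4\gamma\,a^\dagger b^\dagger ba],\tag{2.5}$$

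where the fermions $a$ and $b$ are the solitons and antisolitons. The sine-Gordon model has no particle production, and its many-body scattering factorizes into (2.2). Any further interaction in (2.5) must contain derivatives, by the Pauli principle, and gives a relative correction of order $vk_F/\Delta$ or smaller.

The current is local and odd under charge conjugation, $a\leftrightarrow b$. Its leading pair-creating part is therefore a constant times $a^\dagger b^\dagger$. Let $|F\rangle$ be the Fermi sea, with energy $E_0$, on a ring of length $L$. Define

$$A(q,E)=\frac1L\sum_f\Big|\langle f|\int dx\,e^{iqx}a^\dagger b^\dagger|F\rangle\Big|^2\delta(E+E_0-E_f).\tag{2.6}$$

The real part of the conductivity and, by the continuity equation, the density response are

$$\sigma(q,\omega)=\mathcal N A(q,\omega-2\Delta),\qquad {\rm Im}N^R(q,\omega)=\frac{q^2}{\omega}\sigma(q,\omega).\tag{2.7}$$

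The constant $\mathcal N$ does not depend on the doping. At $\delta=0$ the two-body problem gives

$$A(0,2k^2)=\frac{k}{4\pi(k^2+\gamma^2)}.\tag{2.8}$$

This agrees with the exact undoped conductivity $\sigma_0(\omega)$ of ref. [6], both in its square-root onset and in its crossover near $K=1/2$ (eq. (15) there). That result fixes $\mathcal N$.

The calculation of ref. [4] corresponds to $\gamma=0$. For any fixed $K>1/2$ the transition is approached in the opposite limit, $\gamma/k_F\to\infty$. Finite $\gamma/k_F$, of either sign, describes the window $|K-1/2|\sim vk_F/\Delta$.

## §3. Charge Excitation and Conductivity

### 3.1 Eigenstates and matrix elements

Let $|F\rangle$ contain an odd number $N$ of momenta $p\in2\pi\mathbb Z/L$. Put $M=N+2$, and first take $\gamma>0$. In the frame of the antisoliton,

$$H(q)=\Big(q+i\sum_l\partial_l\Big)^2-\sum_l\partial_l^2+4\gamma\sum_l\delta(x_l)\tag{3.1}$$

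acts on antisymmetric functions $\Psi(x_1,\dots,x_{N+1})$, and

$$A(q,E)=\langle F|a(0)\,\delta(E+E_0-H(q))\,a^\dagger(0)|F\rangle.$$

We allow any real $q$, which amounts to twisting the boundary condition of the antisoliton. In each coordinate, $\Psi$ must satisfy

$$\Psi|_0=\Psi|_L,\qquad \partial\Psi|_0-\partial\Psi|_L=2\gamma\Psi|_0.\tag{3.2}$$

To construct the eigenstates, consider a chiral fermion coupled to one level at a real position $\Lambda$. Its states are pairs $(\varphi,d)\in L^2(0,L)\oplus\mathbb C$, and the self-adjoint one-body operator is

$$\hat k_\Lambda(\varphi,d)=\Big(-i\varphi',\ \Lambda d+\sqrt{\gamma/2}\,[\varphi(0)+\varphi(L)]\Big),\qquad \varphi(L)-\varphi(0)=i\sqrt{2\gamma}\,d.$$

Its eigenvalues and eigenvectors are given by

$$h(k)\equiv k-\Lambda-\gamma\cot\frac{kL}{2}=0,\qquad \varphi_k=\frac{k-\Lambda-i\gamma}{\sqrt{2\gamma}}e^{ikx},\quad d=1.\tag{3.3}$$

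The squared norm is $h'(k)$. The overlap with $e^{ipx}/\sqrt L$ is $\sqrt{2\gamma/L}/(k-p)$.

Let $|\mathbf k\rangle$ be the normalized Slater state of $M$ distinct roots, and let $\Pi$ project onto states in which the level is occupied. The wave function of $\Pi|\mathbf k\rangle$ is a determinant with rows $1,\varphi_{k_j}(x_1),\dots,\varphi_{k_j}(x_{N+1})$. Both $\varphi_k(L)-\varphi_k(0)$ and

$$\varphi_k'(0)-\varphi_k'(L)-2\gamma\varphi_k(0)=\sqrt{2\gamma}\,(\Lambda+i\gamma)$$

are independent of $k$. They are thus proportional to the first row, so (3.2) holds.

Each term of the determinant is a plane wave with one $k_j$ missing. If $q=\sum k_j$, the first term of (3.1) supplies the missing $k_j^2$, and the energy is $\sum k_j^2$. These are McGuire's states. Their normalization and completeness are expressed by

$$\delta(E-H(q))=\int d\Lambda\sum_{\mathbf k}\delta\Big(q-\sum k_j\Big)\delta\Big(E-\sum k_j^2\Big)\,\Pi|\mathbf k\rangle\langle\mathbf k|\Pi,\tag{3.4}$$

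which is verified in Appendix A.

The matrix element $\langle F|a(0)\Pi|\mathbf k\rangle$ is $\prod_jh'(k_j)^{-1/2}$ times a determinant with rows $1$, $\varphi_{k_j}(0)$ and $\sqrt{2\gamma/L}/(k_j-p)$. Subtracting a multiple of the first row turns the second into $k_j/\sqrt{2\gamma}$. The result is a Cauchy-Vandermonde determinant, and the squared matrix element is

$$w(\mathbf k)=\frac{(2\gamma/L)^N}{2\gamma\prod_jh'(k_j)}\ \frac{\prod_{i<j}(k_i-k_j)^2\prod_{p<p'}(p-p')^2}{\prod_{j,p}(k_j-p)^2}.\tag{3.5}$$

### 3.2 Determinant representation

For ${\rm Re}\,\tau>0$ put $u(k)=e^{ikx-\tau k^2}$. By (3.4),

$$C(x,\tau)\equiv\int\frac{dq}{2\pi}\int dE\,e^{iqx-\tau E}A(q,E)=\int\frac{d\Lambda}{2\pi}\sum_{\mathbf k}w(\mathbf k)\frac{\prod_ju(k_j)}{\prod_pu(p)}.\tag{3.6}$$

Since $w$ is a squared determinant, the Cauchy-Binet formula converts the sum over $\mathbf k$ into one $M\times M$ determinant. Its entries are sums over single roots, $\sum_ku\,f f'/h'$, where $f$ and $f'$ run over the functions $1$, $k$ and $\sqrt{2\gamma/L}/(k-p)$.

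We evaluate each entry by integrating $uff'/(2\pi i\,h)$ around the strip $|{\rm Im}\,k|<s$. Near $k=p$ we have $1/h\simeq-L(k-p)/2\gamma$. Simple poles at $p$ are therefore cancelled. A double pole occurs only in the diagonal entry $(p,p)$, which equals the contour integral plus $u(p)$.

As $L\to\infty$, $h$ tends to $k-\Lambda\pm i\gamma$ on ${\rm Im}\,k=\pm s$. The contour integral becomes

$$\langle f\rangle=\frac1{2\pi i}\left[\int_{\mathbb R-is}\frac{u f\,dk}{k-\Lambda-i\gamma}-\int_{\mathbb R+is}\frac{u f\,dk}{k-\Lambda+i\gamma}\right].\tag{3.7}$$

Define the determinant of order $r+2$,

$$D_r=\det\langle f_if_j\rangle,\qquad (f_i)=\Big(1,\ k,\ \frac1{k-p_1},\dots,\frac1{k-p_r}\Big).\tag{3.8}$$

Expanding in principal minors and replacing $(2\gamma/L)\sum_p$ by $(\gamma/\pi)\int dp$, we obtain

$$\boxed{C(x,\tau)=\int_{-\infty}^{\infty}\frac{d\Lambda}{4\pi\gamma}\sum_{r=0}^\infty\frac{(\gamma/\pi)^r}{r!}\int_{-k_F}^{k_F}\prod_{i=1}^r\frac{dp_i}{u(p_i)}\ D_r.}\tag{3.9}$$

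Appendix B shows that the series converges absolutely and justifies the limit. It also extends (3.9) to $\gamma<0$, where one must take $s>|\gamma|$.

The series is a bordered Fredholm determinant on $[-k_F,k_F]$. With

$$\mathcal V(p,p')=\frac{\gamma\,\langle(k-p)^{-1}(k-p')^{-1}\rangle}{\pi\,u(p)^{1/2}u(p')^{1/2}},\qquad e_j(p)=\frac{\langle k^j(k-p)^{-1}\rangle}{u(p)^{1/2}},$$

it equals

$$\det(1+\mathcal V)\ \det_{i,j=0,1}\Big[\langle k^{i+j}\rangle-\frac\gamma\pi\int dp\ e_i\,(1+\mathcal V)^{-1}e_j\Big].$$

The derivation applies to any initial set of momenta. At a temperature $T\ll\Delta$, and for ${\rm Re}\,\tau<1/T$, each $p_i$ is therefore integrated over the real line with the Fermi function as weight.

Two limits provide checks.

- For $k_F=0$, $\langle k^j\rangle$ is the average of $uk^j$ over a Lorentzian of half-width $\gamma$ centred at $\Lambda$. The $\Lambda$ integral convolves two Lorentzians and returns (2.8).
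- For $\gamma\to0$, the surviving root sets consist of $\Lambda$, the Fermi sea and one momentum outside it. Each has $w=1/L$, which gives the free spectrum with Pauli blocking.

### 3.3 Universal scaling function

For fixed $K>1/2$ we need $\gamma\to\infty$. Put $\Lambda=-\gamma\cot\pi\nu$ with $0<\nu<1$. Then $\gamma\langle f\rangle$ tends to

$$\langle f\rangle_\nu=\frac{\sin\pi\nu}{2\pi i}\Big[e^{i\pi\nu}\int_{\mathbb R-is}-\ e^{-i\pi\nu}\int_{\mathbb R+is}\Big]uf\,dk.\tag{3.10}$$

Let $D_r^\nu$ be (3.8) formed with this bracket. Since $k_F$ is the only remaining scale, $4\pi\gamma^2A$ tends to $k_F\Phi(\alpha,y)$, where $E=(2+y)E_F$ and

$$k_F\!\int\!\frac{dq}{2\pi}\!\int\! dE\,e^{iqx-\tau E}\,\Phi=\int_0^1\!\frac{\pi\,d\nu}{\sin^2\pi\nu}\sum_{r=0}^\infty\frac1{r!}\int_{-k_F}^{k_F}\prod_{i=1}^r\frac{dp_i}{\pi u(p_i)}\,D_r^\nu.\tag{3.11}$$

The right side has Gaussian decay in $x$ (Appendix B). The spectrum is therefore continuous in $q$, and its value at $q=0$ is obtained by integrating over $x$. Eliminating $\mathcal N$ by (2.8), we find

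$$\boxed{\sigma(q,\omega)=\sigma_0(2\mu)\ \Phi\Big(\frac q{2k_F},\frac{\omega-2\mu}{E_F}\Big).}\tag{3.12}$$

The function $\Phi$ is the same for all $1/2<K<1$.

The first two terms of the series give the approach to the insulating spectrum (Appendix C):

$$\Phi(0,y)\simeq\sqrt{y/2}-\frac{9\sqrt3}{4\pi}\qquad(y\gg1).\tag{3.13}$$

This is meant in the averaged sense of the small-$\tau$ expansion of the Laplace transform.

## §4. Absorption Edge

We now sum the weights (3.5) directly at $\gamma=\infty$. Summing soft excitations of form factors is an established method [17]. Here the weights have the form of the $zw$-measures of ref. [18], and the errors can be bounded explicitly.

### 4.1 Position of the edge

At $\gamma=\infty$ the numbers $\kappa_j=k_jL/2\pi$ lie in $\mathbb Z+\nu$. Also $1/h'\simeq2\sin^2(\pi\nu)/\gamma L$ and $d\Lambda=\pi\gamma\,d\nu/\sin^2\pi\nu$. With $J=(M-1)/2$, the reflection formula gives

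$$\prod_{|m|<J}(\kappa-m)^2=\big[\Gamma(J+\kappa)\Gamma(J-\kappa)\sin(\pi\kappa)/\pi\big]^2.$$

Hence $4\pi\gamma^2w\,d\Lambda$ tends to $\tilde w\,d\nu$, where

$$\tilde w=\frac{32\pi^8\,G(M-1)^2}{L^4\sin^2\pi\nu}\ \frac{\prod_{i<j}(\kappa_i-\kappa_j)^2}{\prod_j\Gamma(J+\kappa_j)^2\,\Gamma(J-\kappa_j)^2}.\tag{4.1}$$

Here $G$ is the Barnes function, with $G(z+1)=\Gamma(z)G(z)$ and $G(1)=1$.

Order the roots decreasingly and call the middle one $\beta$. Write

$$\kappa_j=\beta+\rho_j+\lambda_j,\qquad \rho_j=J+1-j.$$

The integers $\lambda_j$ are nonincreasing and vanish in the middle. They define two partitions, $\lambda^+=(\lambda_1,\dots,\lambda_J)$ and $\lambda^-=(-\lambda_M,\dots,-\lambda_{J+2})$, of sizes $n_+$ and $n_-$. Integrating over $\nu$ and summing over roots is the same as integrating over all real $\beta$ and summing over $\lambda^\pm$.

The momentum and energy follow from

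$$\sum\kappa_j=M\beta+n_+-n_-,\qquad X\equiv\sum(\kappa_j^2-\rho_j^2)=2\sum\rho_j\lambda_j+\sum(\beta+\lambda_j)^2,\tag{4.2}$$

with $y=4X/M^2+O(1/M)$ for bounded $y$. Chebyshev's sum inequality, applied to each half of the roots, gives $2\sum\rho_j\lambda_j\ge Mn/2$, where $n=n_++n_-$. In particular $X\ge0$, so

$$\Phi(\alpha,y)=0\quad\text{for }y<0\text{ and every }\alpha.\tag{4.3}$$

The same inequality shows that *every* state with small $y$ has $n/M\le y/2+O(1/M)$. For bounded $\alpha$, (4.2) then shows that $\beta$ is bounded and that $X=Mn+O(n^2+M)$. With $t_\pm=n_\pm/M$, and up to $O(1/M)$,

$$\beta=\alpha-t_++t_-,\qquad y=4(t_++t_-)\,[1+O(y)].\tag{4.4}$$

### 4.2 Summation over states near the edge

For $\lambda^\pm=\emptyset$ the Vandermonde product in (4.1) is $G(M+1)$, and

$$\prod_j\Gamma(J\pm\kappa_j)=G(M\pm\beta)/G(\pm\beta).$$

We use the relations

$$G(\beta)G(-\beta)=-\frac{\sin^2\pi\beta}{\pi^2}G(2+\beta)G(2-\beta),\qquad \frac{G(M-1)G(M+1)}{G(M+\beta)G(M-\beta)}\simeq M^{1-\beta^2}.$$

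For large $M$ the weight of this state is then

$$\tilde w_0\simeq\frac{32\pi^4}{L^4}M^{2-2\beta^2}Z(\beta),\qquad Z(\beta)=[\sin(\pi\beta)\,G(2+\beta)\,G(2-\beta)]^2.\tag{4.5}$$

For a box of a Young diagram, let $c$ be its content (column minus row) and $\ell$ its hook length. Adding $\lambda^+$ alone has two effects.

- It multiplies the Vandermonde product by $\prod(M+c)/\ell$, by the hook-content formula [19].
- It multiplies $\prod_j[\Gamma(J+\kappa_j)\Gamma(J-\kappa_j)]^{-1}$ by $\pm\prod(1+\beta+c)/(M-1+\beta+c)$.

The same holds for $\lambda^-$ with $\beta\to-\beta$. When both are present, the Vandermonde product has the further factor

$$\prod_{i,j}\Big[1-\frac{\lambda_i^+\lambda_j^-}{(d_{ij}+\lambda_i^+)(d_{ij}+\lambda_j^-)}\Big],\qquad d_{ij}=M+1-i-j,$$

taken over the nonempty rows. Since $d_{ij}\ge M-n$, it equals $1+O(n_+n_-/M^2)$. Each of the $n$ ratios $(M+c)/(M-1\pm\beta+c)$ is $1+O(1/M)$. Therefore, uniformly over the partitions,

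$$\frac{\tilde w}{\tilde w_0}=[1+O(n/M)]\prod_\pm\ \prod_{\text{boxes of }\lambda^\pm}\frac{(1\pm\beta+c)^2}{\ell^2}.\tag{4.6}$$

The momentum delta function fixes $\beta$ in terms of $n_\pm$ alone, with Jacobian $L/2\pi M$. We may thus sum over partitions of given size by the Cauchy identity [19],

$$\sum_{|\lambda|=n}\ \prod_{\text{boxes}}\frac{(z+c)^2}{\ell^2}=\frac{\Gamma(z^2+n)}{\Gamma(z^2)\,n!}\simeq\frac{n^{z^2-1}}{\Gamma(z^2)}.$$

Put $a_\pm=(1\pm\beta)^2$. For $|\alpha|\ne1$ and small $y$ these are bounded away from zero, so the sums over $n_\pm$ are convergent Riemann sums. They supply the factor $M^{a_++a_-}=M^{2+2\beta^2}$, which cancels the size dependence of (4.5). In the thermodynamic limit,

$$\Phi(\alpha,y)\simeq16\int_0^\infty\!\!\int_0^\infty dt_+dt_-\,Z(\beta)\,\frac{t_+^{a_+-1}\,t_-^{a_--1}}{\Gamma(a_+)\Gamma(a_-)}\ \delta(y-4t_+-4t_-),\tag{4.7}$$

with $\beta=\alpha-t_++t_-$.

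All terms are positive. The only errors are factors $1+O(y)$ in the weights and energies, and these are locally uniform in $\alpha$. Hence the integrals of the two sides of (4.7) from $0$ to $y$ have a ratio that tends to one as $y\to0$. The edge laws below hold in this sense.

### 4.3 Optical conductivity

At $\alpha=0$ we have $|\beta|\le y/4$. Thus $a_\pm\to1$ and $Z\simeq\pi^2(t_+-t_-)^2$. The integral in (4.7) is $4\pi^2(y/4)^3/3$, which gives

$$\boxed{\sigma(\omega)\simeq\frac{\pi^2}{48}\ \sigma_0(2\mu)\Big(\frac{\omega-2\mu}{E_F}\Big)^3.}\tag{4.8}$$

At $W=0$, by contrast, the conductivity jumps from zero to its undoped value at $\omega=2\mu$.

One power of $y$ in (4.8) is phase space. The other two arise because the current creates the orderings soliton-antisoliton and antisoliton-soliton with opposite signs, so their amplitudes cancel as $\beta\to0$.

### 4.4 Charge excitation spectrum

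For noninteger $\alpha$ we may set $\beta=\alpha$ in (4.7), which leaves a beta integral:

$$\boxed{\Phi(\alpha,y)\simeq\frac{4\,[\sin(\pi\alpha)\,G(2+\alpha)\,G(2-\alpha)]^2}{\Gamma(2+2\alpha^2)}\Big(\frac y4\Big)^{1+2\alpha^2}.}\tag{4.9}$$

The amplitude is nonzero. Together with (4.3), this shows that the optical mode begins at $\omega=2\mu$ independently of $q$, with exponent $1+q^2/2k_F^2$. At $W=0$ the edge lies instead at $y=4|\alpha|(|\alpha|-1)$ for $|\alpha|\le1$, and dips by $E_F$ at $q=k_F$.

The edge is flat because impenetrable particles keep their order. The position of the antisoliton in the sequence can then carry momentum at no cost in energy.

## §5. Conclusion and Discussion

We have obtained the optical mode of the one-dimensional doped Mott insulator near the transition with the Thirring interaction retained. Equation (3.9) covers the whole crossover from the free fermions of refs. [3,4] to impenetrable solitons. Every fixed repulsive coupling tends to the second limit as the doping vanishes. There the spectrum is given by the single function (3.11), and its scale is set by the known conductivity of the insulator.

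The coexistence of acoustic and optical modes found in refs. [3,4] is preserved, and the acoustic mode is unchanged at leading order. The step at the optical threshold and the dispersion of that threshold are special to $W=0$.

Our limit takes $\delta\to0$ at fixed $y$. Corrections of relative order $vk_F/\Delta$ give the edge a weak dispersion, and we expect them to modify (4.8) for $y\lesssim vk_F/\Delta$. The departure from a power law found in refs. [9,10] is tied to such a dispersion, so it does not conflict with (4.8). The slow onset in the numerical data of ref. [9] agrees qualitatively with our result, but we have made no quantitative comparison.

We have not treated impurity scattering, which ref. [4] included at $W=0$. Lattice couplings between spin and charge, which lie outside (2.1), are also omitted.

## Appendix A. Resolution of the Identity

We use spectral averaging [20]. On $M$-particle states, the second quantization of $\hat k_\Lambda$ is $Q_\Lambda=Q_0+\Lambda\Pi$, with eigenvalues $\sum k_j$. Fix ${\rm Im}\,z>0$, and consider

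$$R_\Lambda=\Pi(Q_\Lambda-z)^{-1}\Pi$$

on the range of $\Pi$. For ${\rm Im}\,\Lambda\le0$ it is analytic in $\Lambda$, has strictly positive imaginary part, and obeys $\|R_\Lambda\|\le1/|{\rm Im}\,\Lambda|$. In particular, $R_0$ has dense range.

The resolvent identity $\Lambda R_\Lambda R_0=R_0-R_\Lambda$ then shows that $\Lambda R_\Lambda\to1$ strongly as $\Lambda\to-i\infty$. By the Herglotz representation,

$$\int d\Lambda\ {\rm Im}\langle\chi|R_\Lambda|\chi\rangle=\pi\|\chi\|^2$$

for every $z$. A measure with constant Poisson transform is a multiple of Lebesgue measure. Hence

$$\int d\Lambda\ \Pi\,\delta(q-Q_\Lambda)\,\Pi=\Pi$$

as measures in $q$. Inserting the eigenbasis of $Q_\Lambda$ and applying $\delta(E-H(q))$ gives (3.4).

## Appendix B. Convergence

**Thermodynamic limit.** On ${\rm Im}\,k=\pm s$ we have $|\cot(kL/2)|\le\coth(sL/2)$. For $s>|\gamma|$ and large $L$ it follows that

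$$1/|h|\le{\rm const}\,(1+|k|)/(1+|\Lambda|).$$

Since $|k-p|\ge s$ and $u$ is Gaussian, each entry of $D_r$ is bounded by ${\rm const}/(1+|\Lambda|)$, uniformly in $L$. Hadamard's inequality bounds the $r$-th term by

$${\rm const}^{\,r+2}\,(r+2)^{(r+2)/2}\big/\big[r!\,(1+|\Lambda|)^2\big].$$

Dominated convergence gives (3.9).

**Negative $\gamma$.** The same bound makes the finite-$L$ formula for $\gamma C$ analytic in the disc $|\gamma|\coth(sL/2)<s$. At finite $L$, $C$ itself is entire in $\gamma$, because the contact potential is infinitesimally form-bounded by the kinetic energy. The formula therefore continues to $\gamma<0$, and the limit $L\to\infty$ is taken as before.

**Large $\gamma$.** For $\gamma>0$ any $s>0$ is allowed, and $|{\rm Im}\,h|\ge\gamma\tanh(sL/2)$. For $\gamma,L\ge1$ this gives

$$\gamma/|h|\le{\rm const}\,(1+|k|)\sin\pi\nu.$$

This bound justifies (3.11). It also shows that the limits $\gamma\to\infty$ and $L\to\infty$ commute, as used in §4.

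**Decay in $x$.** For real $\tau$ and $x\ge1$, shifting both contours upward gives

$$\langle f\rangle_\nu=e^{i\pi\nu}\sin\pi\nu\sum{\rm Res}(uf)+\frac{\sin^2\pi\nu}{\pi}\int_{\mathbb R+ix/2\tau}uf\,dk.$$

The residue terms alone contribute nothing to (3.11), because

$$\int_0^1 e^{i\pi(r+2)\nu}\sin^r\pi\nu\ d\nu=0.$$

Write them as an integral over a loop at distance $1/x$ from $[-k_F,k_F]$. This is a superposition of rank-one operators on $\mathbb C^2\oplus L^2[-k_F,k_F]$, with total trace norm $O(x)$. The remaining term has trace norm at most a polynomial in $x$ times $e^{-x^2/4\tau}$.

Absorb $\sin^{-2}\pi\nu$ into the two border rows, and use [21]

$$|\det(1+Y)-\det(1+Y')|\le\|Y-Y'\|_1\,e^{1+\|Y\|_1+\|Y'\|_1}.$$

This bounds (3.11) by $\exp[-x^2/4\tau+O(x)]$. Negative $x$ follows by complex conjugation.

## Appendix C. High-Frequency Expansion

By scaling, the small-$\tau$ expansion at $q=0$ is the expansion of (3.11) in $k_F$. The term $r=0$ gives $k_F\Phi=\sqrt{E/2}$.

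In the term $r=1$ we may set $p=0$ to leading order. The entries are

$$\langle k^j\rangle_\nu=\frac{\sin^2\pi\nu}{\pi}\,m_j+\sin\pi\nu\cos\pi\nu\ {\rm Res}(uk^j),\qquad -2\le j\le2,$$

where $m_j$ is the finite part of $\int uk^jdk$. With $g=\sqrt{\pi/\tau}\,e^{-x^2/4\tau}$ and $g_1=\int_0^xg\,dx'$,

$$m_2=-g'',\quad m_1=-ig',\quad m_0=g,\quad m_{-1}=ig_1,\quad m_{-2}=-xg_1-2\tau g.$$

Terms linear in the residues are odd in $\cos\pi\nu$ and vanish on integration over $\nu$. The quadratic term is proportional to $m_2$ and vanishes on integration over $x$. What remains is

$$\det(m_{i+j})_{i,j=-1}^{1}=\frac{m_{-2}\,g^2}{2\tau}-g_1^2g''+2g_1gg'-g^3.$$

By partial integration, the four terms contribute $-\frac32$, $-1$, $-1$ and $-1$ times $\int g^3dx=2\pi^2/\sqrt3\,\tau$. Their sum is $-3\sqrt3\,\pi^2/\tau$.

Multiplying by $(2k_F/\pi^3)\int_0^1\sin^4\pi\nu\,d\nu=3k_F/4\pi^3$ gives $-9\sqrt3\,k_F/4\pi\tau$. This is the Laplace transform of $k_F$ times the constant in (3.13).
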